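\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\od}{\overline{d}}
\newcommand{\ur}{\underline{r}}
\allowdisplaybreaks

\title{Sharp Noise Reduction by Swarming under Arbitrary Asynchrony}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pu and Garcia showed that $N$ stochastic gradient threads which attract one another
along a graph reduce each other's noise without synchronizing. Their theorem needs
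exponential sampling times and a step size that is small relative to the algebraic
connectivity. We remove both conditions. For strongly convex objectives we bound the
long-run error of every thread in terms of the diagonal of a resolvent of the graph
Laplacian. The same bound holds, with the same step size, for every order of updates
and for unbounded communication delays. Without delays, and for condition numbers of
at least three, it is optimal up to a universal constant on every vertex-transitive
graph. If the Hessian is Lipschitz and the noise has a fourth moment, the average
solution reaches the centralized rate after $\tilde{\mathcal O}(\sqrt N)$ samples per
thread on every connected graph of bounded degree, under exponential or synchronous
timing. On a ring, the best earlier bound that we know for decentralized stochastic
gradient descent is $\tilde{\mathcal O}(N^2)$. Finally, we extend the real-time
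comparison with the centralized method to sampling times of finite variance.
\end{abstract}

\section{Introduction}

Suppose that we wish to solve
\begin{equation}\label{problem}
\min_{x\in\R^m} f(x)
\end{equation}
for a smooth, strongly convex $f$ with minimizer $x^*$, and that gradients can be
obtained only from slow and noisy simulations. There are $N>1$ simulators. A query at
$x$ returns a vector $g(x,\xi)$ with the following properties.

\begin{assumption}\label{asp:noise}
The random vectors $\xi$ used in different queries are independent. For all $x$,
$\E[g(x,\xi)]=\nabla f(x)$ and $\E\|g(x,\xi)-\nabla f(x)\|^2\le\sigma^2$, where
$\sigma>0$.
\end{assumption}

Averaging $N$ samples divides the variance by $N$, but every step must then wait for
the slowest simulator. The swarming scheme of Pu and Garcia \cite{PG} avoids waiting.
Each simulator belongs to a thread with its own solution. When a sample arrives, the
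thread takes a gradient step and moves toward the solutions of its neighbors in a
graph. The main theorem of \cite{PG} bounds the mean-square error of the average
solution in terms of the algebraic connectivity $\lambda_2$ of the graph.

That theorem relies on exponential sampling times. A thread moves toward its
neighbors while they stay put, so the attraction does not conserve the average
solution. With exponential times the next thread to move is uniform and independent
of the past, and the average is conserved in expectation. With other distributions,
or with communication delays, this cancellation fails.

We show that the cancellation is unnecessary. The noise reduction can be bounded in
terms of the graph alone, uniformly over all timings of updates and messages. Timing
enters only through the speed at which the initial condition is forgotten. We also
prove a matching lower bound, obtain a much smaller error for smoother objectives,
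and bound the speed of convergence for general sampling times. The algorithm is that
of \cite{PG}, unchanged.

Section~\ref{sec:pre} describes the algorithms, the results and the related work.
Section~\ref{sec:anal} contains the correlation inequality on which the upper bounds
rest. The theorems are in Section~\ref{sec:main}. Section~\ref{sec:example} works out
the ring, and Section~\ref{sec:con} concludes. Most proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection*{A Centralized Algorithm}
The benchmark collects one sample from every simulator in each step:
\begin{equation}\label{central}
x_{k+1}=x_k-\frac{\gamma}{N}\sum_{i=1}^N g(x_k,\xi_{i,k}).
\end{equation}
The step size $\gamma>0$ is constant. For $f(x)=\kappa x^2/2$ and noise of variance
$\sigma^2$, each step multiplies the mean by $1-\gamma\kappa$, and the mean-square
error tends to $\gamma\sigma^2/((2-\gamma\kappa)\kappa N)$. We call an error of order
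$\gamma\sigma^2/(\kappa N)$ the \emph{centralized accuracy}.

\subsection*{A Swarming-Based Approach}
The threads are the vertices of a simple graph $\G$ with adjacency matrix
$[\alpha_{ij}]$ and maximum degree $\od$.

\begin{assumption}\label{asp:graph}
$\G$ is undirected and connected.
\end{assumption}

Let $\Lap$ be the Laplacian of $\G$, with eigenvalues
$0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. The initial solutions $x_{i,0}$ are
deterministic. At step $k$ the threads in a nonempty set $S_k$ update:
\begin{equation}\label{swarm}
x_{i,k+1}=x_{i,k}-\gamma\Big[g(x_{i,k},\xi_{i,k})
+a\sum_{j=1}^N\alpha_{ij}\big(x_{i,k}-x_{j,s_{ij}(k)}\big)\Big],\qquad i\in S_k.
\end{equation}
For $i\notin S_k$ we put $x_{i,k+1}=x_{i,k}$, and the same convention applies to all
recursions below. The number $a>0$ is the strength of attraction. The index
$s_{ij}(k)\in\{0,\dots,k\}$ says which solution of thread $j$ is read. We set
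$s_{ij}(k)=k$ when $\alpha_{ij}=0$, in particular when $j=i$. The average solution is
$\bar x_k=\frac1N\sum_i x_{i,k}$.

\subsection{Schedules and Sampling Times}
The sets $S_k$ and the indices $s_{ij}(k)$ form the \emph{schedule}.

\begin{assumption}\label{asp:schedule}
The schedule is deterministic, or random and independent of the vectors $\xi_{i,k}$.
\end{assumption}

Until Section~\ref{sec:time} we condition on the schedule and treat it as fixed. A
schedule is \emph{fair} if every thread updates infinitely often and
$s_{ij}(k)\to\infty$. It is \emph{undelayed} if $s_{ij}(k)=k$ always. An undelayed
schedule is \emph{sequential} if $|S_k|=1$ for all $k$, and \emph{synchronous} if
$|S_k|=N$ for all $k$. The synchronous case is decentralized stochastic gradient
descent (DSGD) with mixing matrix $I-\gamma a\Lap$.

The next assumption is used only to convert steps into real time.

\begin{assumption}\label{asp:renewal}
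Each thread starts at time $0$ and draws samples one after another. All sampling
times are independent copies of a positive random variable $\tau$ with a continuous
distribution and mean $\Delta t<\infty$. A thread updates whenever a sample arrives,
and reads the current solutions of its neighbors.
\end{assumption}

The resulting schedule is almost surely fair and sequential. The model of \cite{PG} is
the case of exponential $\tau$. A step of \eqref{central} lasts
$\Delta t_c=\E[\max_{i\le N}\tau_i]$ on average, where the $\tau_i$ are independent
copies of $\tau$.

\subsection{A Preview of the Main Results}
Let $f$ be $\kappa$-strongly convex with $L$-Lipschitz gradient, and put
$\ell=(L+\kappa)/2$. Our only condition on the parameters is
$\gamma(\ell+a\od)\le1$. Theorem~\ref{thm:upper} implies that, for every fair
schedule and every thread $i$,
\begin{equation}\label{preview}
\limsup_{k\to\infty}\E\|x_{i,k}-x^*\|^2\le\frac{\gamma\sigma^2}{\kappa}\,
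\max_j\Big[\Big(I+\frac a\ell\Lap\Big)^{-1}\Big]_{jj}.
\end{equation}
Theorem~\ref{thm:lower} gives a lower bound for undelayed schedules and
$L\ge3\kappa$, with $2^{-10}\min_j$ in place of $\max_j$. That bound also applies to
$\bar x_k$. Theorem~\ref{thm:smooth} shows that with a Lipschitz Hessian, the graph
affects the mean-square error of $\bar x_k$ only through the \emph{square} of a
quantity no larger than the right side of \eqref{preview}. Theorem~\ref{thm:time}
shows that the time needed to forget the initial condition is bounded independently
of $N$ and $\G$ whenever $\tau$ has finite variance.

\subsection{Literature Review}
Most work since \cite{PG} concerns synchronous DSGD. A common measure of quality is
the \emph{transient time}: the number $n$ of samples per thread after which the error
is $\tilde{\mathcal O}(1/(Nn))$. Let $\theta$ be the spectral gap of the mixing
matrix. For identical local objectives, Koloskova et al.\ \cite{KLBJS} obtain a
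transient time $\tilde{\mathcal O}(N/\theta)$, which is sharp for a particular mixing
matrix \cite{YAH}. Takezawa, Koloskova and Stich \cite{TKS} replace $1/\theta$ in the
noise term by an average over the spectrum. Their rate of forgetting the initial
condition still contains $\theta$. Under higher-order smoothness, Li and Wai \cite{LW}
obtain a transient time $\mathcal O(\sqrt N/\theta)$, and Versini, Mangold and
Dieuleveut \cite{VMD} show that the graph does not affect the stationary variance to
first order in $\gamma$.

The closest precedent for \eqref{preview} is due to Vogels, Hendrikx and Jaggi
\cite{VHJ}. They introduced the \emph{effective number of neighbors}, which is
essentially the reciprocal of the resolvent diagonal, and they used the resolvent as a
Lyapunov norm to analyze synchronous DSGD without a spectral gap. The graph quantity in
\eqref{preview} is therefore theirs. What we add is that it controls each thread under
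every schedule, and that it is the true worst case on vertex-transitive graphs.

Among asynchronous methods, the push-sum algorithm of \cite{SOP} asymptotically matches
the centralized rate under bounded delays. Even, Koloskova and Massouli\'e \cite{EKM}
allow any order of computations. They assume that communication contracts toward the
exact average, and their bounds depend on the rate of contraction. Zhou and Pu \cite{ZP}
study nonconvex problems through block-coordinate descent. Delay-independent rates are
known when there is a central server \cite{MBEW}, and near-optimal rates on graphs are
attained by algorithms designed for that purpose \cite{TR,KAK}. Convergence of
maximum-norm contractions under unbounded delays is classical \cite{BT}, also with
noise and vanishing steps \cite{Tsi}, but that theory gives no gain from cooperation. We
know of no earlier bound for \eqref{swarm} that shows noise reduction uniformly over
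schedules.

Several of our arguments have ancestors. Coppersmith, Tetali and Winkler \cite{CTW}
controlled two random walks under an adversarial scheduler with a symmetric potential
that behaves well whichever walk moves. Lemma~\ref{lem:key} applies this idea to the
correlations of a nonlinear recursion. For quadratic $f$ and Gaussian noise,
\eqref{swarm} is related to Gibbs-type samplers, whose invariant law does not depend on
the order of updates \cite{Adler}; stale reads in such samplers are studied in
\cite{JSW}. Our lower bound uses a bias created by noise, as do the lower bounds for
local SGD in \cite{Wood,GYM}. Theorem~\ref{thm:smooth} uses linearization at the
optimum, as in \cite{PJ}. The particle in the proof of Theorem~\ref{thm:time} is a
variant of the dual processes used for asynchronous averaging \cite{BB,EPP}.

\section{Preliminary Analysis}\label{sec:anal}

\begin{assumption}\label{asp:f}
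$f$ is $\kappa$-strongly convex and $\nabla f$ is $L$-Lipschitz, with $0<\kappa\le L$.
\end{assumption}

From now on Assumptions \ref{asp:noise}, \ref{asp:graph}, \ref{asp:schedule} and
\ref{asp:f} are in force, together with the step size condition
\begin{equation}\label{step}
\beta:=\gamma(\ell+a\od)\le1,\qquad\text{where }\ell=\frac{L+\kappa}2 .
\end{equation}
We write
\[
q=1-\frac\kappa\ell=\frac{L-\kappa}{L+\kappa},\qquad
\Phi=\frac{\gamma\sigma^2}{(2-\beta)\kappa}\le\frac{\gamma\sigma^2}{\kappa},\qquad
D=\max_i\|x_{i,0}-x^*\|,
\]
and $\|Z\|_{L^p}=(\E\|Z\|^p)^{1/p}$. For $h>0$ define the symmetric matrices
\[
P_h=I-\gamma(hI+a\Lap),\qquad R_h=\Big(I+\frac ah\Lap\Big)^{-1},
\]
and let $r_h=\max_i(R_h)_{ii}$ and $\ur_h=\min_i(R_h)_{ii}$.

\begin{lemma}\label{lem:matrix}
Let $0<h\le\ell$. The matrices $P_h$ and $R_h$ have nonnegative entries, and their
row sums are $1-\gamma h$ and $1$, respectively. Moreover $(P_h)_{ii}\ge1-\beta$,
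\begin{equation}\label{PR}
P_hR_h=R_hP_h=R_h-\gamma hI,
\end{equation}
and
\begin{equation}\label{rbound}
\frac1N\le\ur_h\le r_h\le\frac1N+\min\Big\{\frac h{h+a\lambda_2},\sqrt{\frac ha}\Big\}.
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{pf:matrix}.\end{proof}

\begin{lemma}\label{lem:compare}
Let the schedule be fair and $0<h\le\ell$. Suppose that real numbers $u_{i,k}$ satisfy
$u_{i,k+1}=u_{i,k}$ for $i\notin S_k$ and, for all large $k$,
\[
u_{i,k+1}\le\sum_j(P_h)_{ij}u_{j,s_{ij}(k)},\qquad i\in S_k .
\]
Then $\limsup_k u_{i,k}\le0$ for every $i$.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:compare}.\end{proof}

We now separate the initial condition from the noise. Let
$\varepsilon_{i,k}=\nabla f(x_{i,k})-g(x_{i,k},\xi_{i,k})$ be the errors that occur in
\eqref{swarm}. Feed these same errors to a second swarm that starts at $y_{i,0}=x^*$:
\begin{equation}\label{ydef}
y_{i,k+1}=y_{i,k}-\gamma\Big[\nabla f(y_{i,k})-\varepsilon_{i,k}
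+a\sum_j\alpha_{ij}\big(y_{i,k}-y_{j,s_{ij}(k)}\big)\Big],\qquad i\in S_k.
\end{equation}
Define also the numbers
\begin{equation}\label{bdef}
b_{i,0}=1,\qquad b_{i,k+1}=\sum_j(P_\kappa)_{ij}\,b_{j,s_{ij}(k)}\quad(i\in S_k),
\qquad \bar b_k=\frac1N\sum_ib_{i,k}.
\end{equation}
They are the iterates of \eqref{swarm} for $f(x)=\kappa x^2/2$, without noise, started
at $1$.

\begin{lemma}\label{lem:split}
For all $i$ and $k$ we have $\|x_{i,k}-y_{i,k}\|\le Db_{i,k}$ and $0\le b_{i,k}\le1$.
If the schedule is fair, then $b_{i,k}\to0$.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:split}.\end{proof}

The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:key}
For every schedule, all threads $i,j$ and all steps $k,l$,
\begin{equation}\label{key}
\E\langle y_{i,k}-x^*,\,y_{j,l}-x^*\rangle\le
\Phi\big[q\,r_\ell+(1-q)(R_\ell)_{ij}\big].
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{pf:key}.\end{proof}

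\begin{remark}
The analyses in \cite{PG,VHJ} sum over the threads to form one Lyapunov function,
which decreases when all threads move at the same rate. Lemma~\ref{lem:key} keeps a
separate inequality for each pair of solutions, and any single update preserves the
whole family. The family includes pairs from different steps, so stale reads need no
further argument.
\end{remark}

\section{Main Results}\label{sec:main}

\subsection{Strongly Convex Objective Functions}

\begin{theorem}\label{thm:upper}
Suppose that Assumptions \ref{asp:noise}, \ref{asp:graph}, \ref{asp:schedule},
\ref{asp:f} and condition \eqref{step} hold. For every schedule, thread $i$ and step
$k$,
\begin{align}
\|x_{i,k}-x^*\|_{L^2}&\le Db_{i,k}+\sqrt{\Phi\,r_\ell},\label{upper1}\\
\|\bar x_k-x^*\|_{L^2}&\le D\bar b_k+\sqrt{\phi},\qquad
\phi:=\Phi\Big[\frac1N+q\Big(r_\ell-\frac1N\Big)\Big].\label{upper2}
\end{align}
If the schedule is fair, the terms containing $D$ tend to $0$.
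\end{theorem}
\begin{proof}
Taking $j=i$ and $l=k$ in \eqref{key} gives $\E\|y_{i,k}-x^*\|^2\le\Phi r_\ell$. The
entries of $R_\ell$ sum to $N$, so averaging \eqref{key} over $i$ and $j$ with $l=k$
gives $\E\|\frac1N\sum_iy_{i,k}-x^*\|^2\le\phi$. Now apply Lemma~\ref{lem:split} and
the triangle inequality.
\end{proof}

\begin{remark}\label{rem:PG}
The main theorem of \cite{PG} assumes exponential sampling times and, among other
conditions, $\gamma a<\lambda_2/(4\od^2)$. It bounds
$\limsup_k\E\|\bar x_k-x^*\|^2$ by
\[
\phi^*=\frac{(1+\hat\omega N)\gamma\sigma^2}{2\kappa N-2\kappa(1+\hat\omega N)L\gamma}
\ge\frac{\gamma\sigma^2}{2\kappa}\Big(\frac1N+\hat\omega\Big).
\]
The equation that defines $\hat\omega\in(0,1)$ there can be rearranged as
\[
(L-\kappa+a\lambda_2)\hat\omega=L-\kappa+\Big(\hat\omega+\frac1N\Big)
\big[\kappa L\gamma(1-\hat\omega)+4a^2\od^2\gamma\big].
\]
Together with \eqref{rbound}, this gives
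\begin{equation}\label{omega}
\hat\omega\ge\frac{L-\kappa}{L-\kappa+a\lambda_2}
\ge\frac{L-\kappa}{L+\kappa+2a\lambda_2}\ge q\Big(r_\ell-\frac1N\Big).
\end{equation}
Hence $\phi\le\frac2{2-\beta}\phi^*\le2\phi^*$ whenever both theorems apply. On sparse
graphs Theorem~\ref{thm:upper} is far stronger; see Section~\ref{sec:example}.
\end{remark}

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
Fix $\G,\kappa,L,\sigma,\gamma,a$ satisfying Assumption~\ref{asp:graph} and
\eqref{step}. The following statements hold for all fair undelayed schedules, all
initial solutions and all threads $i$.
\begin{enumerate}
\item[(a)] For $f(x)=\kappa x^2/2$ on $\R$, with additive $\mathcal N(0,\sigma^2)$
noise,
\[
\liminf_k\E|x_{i,k}-x^*|^2\ge\frac{\gamma\sigma^2}{2\kappa}(R_\kappa)_{ii}.
\]
If $\G$ is regular, the schedule is sequential and $L=\kappa$, then the limit exists
and equals $\Phi(R_\kappa)_{ii}$.
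\item[(b)] If $L\ge3\kappa$, there are a function on $\R^2$ satisfying
Assumption~\ref{asp:f} and an oracle satisfying Assumption~\ref{asp:noise}, neither
depending on the schedule, such that $x^*=0$ and the second coordinates satisfy
\[
\liminf_k\E\big[x^{(2)}_{i,k}\big]\ge\frac1{32}
\sqrt{\frac{\gamma\sigma^2\,\ur_\ell}{\kappa}} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{pf:lower}.\end{proof}

Part (a) shows that the constant in \eqref{upper1} is attained. Since
$R_\kappa/\kappa\succeq R_\ell/\ell$, it also shows that on every graph the bound
$\Phi r_\ell$ for the worst thread is optimal within a factor $1+L/\kappa$. Part (b)
removes this factor when the diagonal of $R_\ell$ is roughly constant. The error in (b)
is a bias of the same sign in all threads, so averaging over threads or over time does
not reduce it.

\begin{corollary}\label{cor:sharp}
Let $\G$ be vertex-transitive, $L\ge3\kappa$ and $m\ge2$, and let the schedule be fair
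and undelayed. Then
\[
2^{-10}\,\Gamma\le\sup_{f,g}\ \limsup_k\E\|\bar x_k-x^*\|^2\le\Gamma,\qquad
\Gamma:=\frac{\gamma\sigma^2}{\kappa N}\sum_{j=1}^N\frac{\ell}{\ell+a\lambda_j},
\]
where the supremum is over all $f$ and $g$ satisfying Assumptions \ref{asp:noise} and
\ref{asp:f}. The same holds with any $x_{i,k}$ in place of $\bar x_k$.
\end{corollary}
\begin{proof}
By symmetry $\ur_\ell=r_\ell=\frac1N\operatorname{tr}R_\ell$, so
$\Gamma=\gamma\sigma^2r_\ell/\kappa$. The upper bound follows from
Theorem~\ref{thm:upper}, since $\phi\le\Phi r_\ell\le\Gamma$. For the lower bound, add
$\frac\kappa2\sum_{j>2}(x^{(j)})^2$ to the function in Theorem~\ref{thm:lower}(b) and
use Jensen's inequality.
\end{proof}

By Fatou's lemma and bounded convergence, the corollary remains true when the
expectation also runs over a random schedule. It therefore determines the worst-case
long-run error in the model of \cite{PG} on these graphs, up to a universal constant.

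\subsection{Objective Functions with a Lipschitz Hessian}

The Hessian of the function in Theorem~\ref{thm:lower}(b) varies on the scale of the
fluctuations of a thread. If this is ruled out, much more is true.

\begin{assumption}\label{asp:smooth}
$f$ is twice differentiable, $\nabla^2f$ is $M$-Lipschitz in operator norm, and
$\E\|g(x,\xi)-\nabla f(x)\|^4\le\sigma^4$ for all $x$.
\end{assumption}

\begin{theorem}\label{thm:smooth}
Suppose that the conditions of Theorem~\ref{thm:upper} and
Assumption~\ref{asp:smooth} hold. For every schedule, thread $i$ and step $k$,
\begin{align}
\|x_{i,k}-x^*\|_{L^2}&\le Db_{i,k}+\sqrt{\Phi\,(R_\kappa)_{ii}}
+\frac{2M}\kappa\Phi\,r_\kappa,\label{smooth1}\\
\|\bar x_k-x^*\|_{L^2}&\le D\bar b_k+\sqrt{\frac\Phi N}
+\frac{2M}\kappa\Phi\,r_\kappa.\label{smooth2}
\end{align}
\end{theorem}
\begin{proof}See Appendix~\ref{pf:smooth}.\end{proof}

The quantity $\Phi(R_\kappa)_{ii}$ in \eqref{smooth1} is within a factor
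$2/(2-\beta)$ of the lower bound in Theorem~\ref{thm:lower}(a), for every graph and
every thread. In \eqref{smooth2} the square-root term is already at the centralized
accuracy, even when the threads are far from agreement.

\subsection{Comparison with the Centralized Algorithm}\label{sec:time}

It remains to estimate $b_{i,k}$. Under Assumption~\ref{asp:renewal}, let $b_i(t)$ and
$\bar b(t)$ be the values of \eqref{bdef} at real time $t$. Expectations now include
the sampling times. Note that $\bar b(t)^2\le\frac1N\sum_ib_i(t)^2\le\bar b(t)$.

\begin{theorem}\label{thm:time}
Suppose that Assumptions \ref{asp:graph}, \ref{asp:renewal} and condition \eqref{step}
hold.
\begin{enumerate}
\item[(a)] If $\tau$ is exponential, then
$\frac1N\sum_i\E[b_i(t)^2]\le\exp(-\gamma\kappa(2-\gamma\kappa)t/\Delta t)$.
\item[(b)] If $\tau$ has finite variance, then
\[
\int_0^\infty\E[\bar b(t)]\,dt\le\frac{\Delta t_s}{\gamma\kappa},\qquad
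\Delta t_s:=\Delta t+\beta\,\frac{\operatorname{Var}\tau}{\Delta t}.
\]
\item[(c)] If $\E[\tau^{p+1}]<\infty$ for some $p\ge2$, then for all $t>0$ and
$\delta\in(0,1)$,
\[
\E[\bar b(t)]\le(1-\gamma\kappa)^{\lfloor(1-\delta)t/\Delta t_s\rfloor}
+\frac{2\E[\tau^{p+1}]}{\Delta t}\Big(\frac{4p}{\delta^2\,t\,\Delta t}\Big)^{p/2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{pf:time}.\end{proof}

\begin{remark}
For the centralized algorithm the counterpart of $\bar b(t)$ is
$(1-\gamma\kappa)^{k(t)}$, where $k(t)$ is the number of completed steps. Its expected
integral is exactly $\Delta t_c/(\gamma\kappa)$. By this measure the ratio of speeds is
at least $\Delta t_c/\Delta t_s$ in favor of swarming, on every graph. As $\beta\to0$
this tends to $\Delta t_c/\Delta t$, the ratio found in \cite{PG} for exponential
times. Pu and Garcia suggested that the advantage should persist for other
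distributions, and (b) confirms this for finite variance. The advantage can be
polynomial. If $\Prob(\tau>s)=s^{-\alpha}$ for $s\ge1$, with $\alpha>2$, then
$\Delta t_c\ge(1-e^{-1})N^{1/\alpha}$, while $\Delta t_s\le\E[\tau^2]/\Delta t$.
\end{remark}

We finally tune the parameters to a horizon. With $a=1/(2\gamma\od)$, the matrix
$I-\gamma a\Lap$ has spectral gap $\theta=\lambda_2/(2\od)$.

\begin{corollary}\label{cor:rate}
Let $n\ge2$ and $\Lambda=\ln(Nn)$, and suppose that $n\ge2\ell\Lambda/\kappa$. Choose
$\gamma=\Lambda/(\kappa n)$ and $a=1/(2\gamma\od)$. Let $x_i$ and $\bar x$ be the
solutions at time $n\Delta t$ under exponential sampling times, or after $n$
synchronous steps. Then
\[
\frac1N\sum_i\E\|x_i-x^*\|^2\le\frac{2D^2}{Nn}+\frac{2\sigma^2\Lambda}{\kappa^2n}
\bigg[\frac1N+\min\bigg\{\frac{\ell\Lambda}{\kappa\theta n},
\sqrt{\frac{2\od\ell\Lambda}{\kappa n}}\bigg\}\bigg].
\]
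If Assumption~\ref{asp:smooth} also holds, then
\[
\E\|\bar x-x^*\|^2\le\frac{3D^2}{Nn}+\frac{3\sigma^2\Lambda}{\kappa^2Nn}
+\frac{24M^2\sigma^4\Lambda^2}{\kappa^6n^2}
\bigg[\frac1{N^2}+\min\bigg\{\frac{\Lambda^2}{\theta^2n^2},
\frac{2\od\Lambda}{n}\bigg\}\bigg].
\]
\end{corollary}
\begin{proof}
We have $\gamma\ell\le\frac12$ and $\gamma a\od=\frac12$, so \eqref{step} holds. In
both cases $\frac1N\sum_i\E[b_i^2]\le e^{-\gamma\kappa n}=1/(Nn)$. This follows from
Theorem~\ref{thm:time}(a) in the first case and from $b_{i,n}=(1-\gamma\kappa)^n$ in
the second. Also $\Phi\le\sigma^2\Lambda/(\kappa^2n)$, and \eqref{rbound} gives
$r_h\le1/N+\min\{\gamma h/\theta,(2\gamma h\od)^{1/2}\}$. Square \eqref{upper1} and
\eqref{smooth2}, average over the schedule, and substitute.
\end{proof}

\begin{remark}\label{rem:transient}
For fixed $\kappa,L,M,\sigma,D$, the two estimates give the transient times
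\[
\tilde{\mathcal O}\big(\min\{N/\theta,\ \od N^2\}\big)\qquad\text{and}\qquad
\tilde{\mathcal O}\big(\min\{(N/\theta^2)^{1/3},\ (\od N)^{1/2}\}\big).
\]
Up to logarithms, the second improves the bound $\sqrt N/\theta$ of \cite{LW} for every
$\theta$, already in the synchronous case. It concerns $\bar x$, which requires one
global average at the end of the run.
\end{remark}

\section{Analytical Example}\label{sec:example}

Let $\G$ be a ring, and fix $L\ge3\kappa$. Here $\od=2$, and the eigenvalues of $\Lap$
are $4\sin^2(\pi j/N)\le(2\pi j/N)^2$ for $0\le j<N$. We ask how large $\gamma$ can be
if $\bar x_k$ is to have the centralized accuracy in the long run.

The condition $\gamma a<\lambda_2/16$ of \cite{PG} forces
$a\lambda_2<\pi^4/(\gamma N^4)$. By \eqref{omega}, the bound $\phi^*$ is then of
centralized order only if $\gamma=\mathcal O(N^{-5})$. At $\gamma\asymp N^{-2}$ it is
at least of order $\gamma\sigma^2/\kappa$, the error of a single thread working alone.

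Now take $\gamma\ell\le\frac12$ and $a=1/(4\gamma)$. By \eqref{rbound},
$r_\ell\le1/N+2\sqrt{\gamma\ell}$. So if $\gamma\ell\le N^{-2}$,
Theorem~\ref{thm:upper} gives every thread a long-run error of at most
$3\gamma\sigma^2/(\kappa N)$, under every fair schedule.

This threshold is sharp. Any $a$ allowed by \eqref{step} satisfies
$\ell/a\ge2\gamma\ell$. At least $N\sqrt{2\gamma\ell}/(2\pi)$ eigenvalues are at most
$2\gamma\ell$, and each contributes at least $\frac12$ to the sum in
Corollary~\ref{cor:sharp}. Hence
\[
\Gamma\ge\frac{\gamma\sigma^2}{\kappa}\cdot\frac{\sqrt{2\gamma\ell}}{4\pi},
\]
and the centralized accuracy for all $f$ requires $\gamma\ell=\mathcal O(N^{-2})$.

Under Assumption~\ref{asp:smooth}, with $a=1/(4\gamma)$ again, \eqref{smooth2} gives
\[
\limsup_k\E\|\bar x_k-x^*\|^2\le\frac{2\gamma\sigma^2}{\kappa N}
+\frac{16M^2\gamma^2\sigma^4}{\kappa^4}\Big(\frac1{N^2}+4\gamma\kappa\Big),
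\]
so that $\gamma=\mathcal O(N^{-1/2})$ suffices. Table~\ref{tab:ring} lists the
corresponding transient times.

\begin{table}[ht]
\centering
\caption{Transient times given by various bounds on a ring with identical strongly
convex objectives, up to logarithms. The papers \cite{KLBJS,TKS} measure function
values and mix after the gradient step. In the rows marked $*$ the long-run error bound
holds for every fair schedule.}\label{tab:ring}
\medskip
\begin{tabular}{llcc}
\toprule
Bound & Timing & Lipschitz Hessian & Transient time\\
\midrule
Pu and Garcia \cite{PG} & exponential & no & $N^5$\\
Koloskova et al.\ \cite{KLBJS} & synchronous & no & $N^3$\\
Takezawa et al.\ \cite{TKS} & synchronous & no & $N^2$\\
Corollary~\ref{cor:rate}$^*$ & exponential or synchronous & no & $N^2$\\
\midrule
Li and Wai \cite{LW} & synchronous & yes & $N^{5/2}$\\
Corollary~\ref{cor:rate}$^*$ & exponential or synchronous & yes & $N^{1/2}$\\
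\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:con}

For strongly convex objectives, swarming reduces noise under every schedule that is
independent of the samples, with a step size that depends on neither the delays nor the
algebraic connectivity. On vertex-transitive graphs the resulting bound is the true
worst case up to a constant. With a Lipschitz Hessian, the average solution reaches the
centralized accuracy at much larger step sizes.

Some questions remain. When the diagonal of $R_\ell$ is very uneven, our upper and lower
bounds can differ by a factor of order $L/\kappa$, and for synchronous DSGD the spectral
average in \cite{TKS} can be smaller than our maximum. The lower bounds concern the
scheme \eqref{swarm} with constant parameters and do not apply to other algorithms. We
have not treated sampling times that are correlated with the samples, nor the general
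convex and nonconvex cases of \cite{PG}.

\appendix
\section{Main Notations}

\begin{center}
\begin{tabular}{cl}
\toprule
Symbol & Meaning\\
\midrule
$\gamma$, $a$ & Step size and strength of attraction\\
$\Lap$, $\lambda_j$, $\od$ & Laplacian, its eigenvalues, and the maximum degree\\
$S_k$, $s_{ij}(k)$ & Threads that update at step $k$, and the indices they read\\
$\ell$, $q$ & $(L+\kappa)/2$ and $1-\kappa/\ell$\\
$\beta$, $\Phi$ & $\gamma(\ell+a\od)$ and $\gamma\sigma^2/((2-\beta)\kappa)$\\
$P_h$, $R_h$ & $I-\gamma(hI+a\Lap)$ and $(I+(a/h)\Lap)^{-1}$\\
$r_h$, $\ur_h$ & Largest and smallest diagonal entries of $R_h$\\
$D$ & Largest initial distance to $x^*$\\
$y_{i,k}$ & Swarm started at $x^*$, see \eqref{ydef}\\
$b_{i,k}$ & Weight of the initial condition, see \eqref{bdef}\\
$\Delta t$, $\Delta t_c$, $\Delta t_s$ & $\E[\tau]$, $\E[\max_i\tau_i]$ and
$\Delta t+\beta\operatorname{Var}\tau/\Delta t$\\
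\bottomrule
\end{tabular}
\end{center}

\section{Proofs of Preliminary Results}

We translate so that $x^*=0$. It is convenient to list all solutions in the order in
which they are produced, breaking ties within a step by thread index. The entries
$v=1,\dots,N$ are the initial solutions. Let $o(v)$ be the thread that owns entry $v$.
If $v>N$ is produced by thread $i$ at step $k$, let $\pi_j(v)$ be the entry held by
thread $j$ at step $s_{ij}(k)$. Thus $\pi_j(v)<v$ and $o(\pi_j(v))=j$. We write
$x_v,y_v,b_v$ for the values of entry $v$, put $\varepsilon_v=\varepsilon_{i,k}$, and
abbreviate $\pi_j(v)$ to $\pi_j$.

Let $\mathcal F_v$ be generated by the samples used for the entries up to $v$. Then
$x_v$, $y_v$ and $\varepsilon_v$ are $\mathcal F_v$-measurable, and
\begin{equation}\label{mds}
\E[\varepsilon_v\mid\mathcal F_{v-1}]=0,\qquad
\E[\|\varepsilon_v\|^2\mid\mathcal F_{v-1}]\le\sigma^2 .
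\end{equation}
Put $\eta=\gamma\ell$ and $T(x)=x-\nabla f(x)/\ell$. For $v>N$ and $i=o(v)$, the
recursion \eqref{ydef} reads
\begin{equation}\label{rec}
y_v=\sum_j(P_\ell)_{ij}\,y_{\pi_j}+\eta\,T(y_{\pi_i})+\gamma\varepsilon_v,
\end{equation}
and $x_v$ satisfies the same equation. Under Assumption~\ref{asp:f},
\cite[Theorem 2.1.12]{Nes} states that
\[
\langle\nabla f(x)-\nabla f(x'),x-x'\rangle\ge
\frac{\kappa L\|x-x'\|^2+\|\nabla f(x)-\nabla f(x')\|^2}{\kappa+L}.
\]
Expanding $\|T(x)-T(x')\|^2$ and using $1-\kappa L/\ell^2=q^2$, we obtain
\begin{equation}\label{contr}
\|T(x)-T(x')\|\le q\|x-x'\|,\qquad T(0)=0 .
\end{equation}
Note also that $P_\ell+\eta qI=P_\kappa$.

\subsection{Proof of Lemma \ref{lem:matrix}}\label{pf:matrix}
The off-diagonal entries of $P_h$ are $\gamma a\alpha_{ij}$. Its diagonal entries are
$1-\gamma(h+a\deg(i))\ge1-\beta\ge0$. The row sums of both matrices follow from
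$\Lap\one=0$. Since $I-P_h=\gamma hR_h^{-1}$, we obtain \eqref{PR} and
$R_h=\gamma h\sum_{n\ge0}P_h^n$. In particular $R_h$ has nonnegative entries.

The matrix $R_h$ has eigenvalue $1$ on $\one$, and its other eigenvalues lie in
$(0,h/(h+a\lambda_2)]$. Hence $1/N\le(R_h)_{ii}\le1/N+h/(h+a\lambda_2)$.

For the remaining bound let $u$ be the $i$th column of $R_h$. Then $u_i=(R_h)_{ii}>0$
and
\[
h\|u\|^2+a\,u^T\Lap u=hu_i .
\]
Choose $j$ with $u_j^2\le\|u\|^2/N\le u_i/N$, and a simple path from $i$ to $j$. Summing
over its edges $(l,l')$ and using the Cauchy--Schwarz inequality,
\[
u_i^2-u_j^2=\sum(u_l-u_{l'})(u_l+u_{l'})\le2\|u\|\sqrt{u^T\Lap u}
\le\frac{h\|u\|^2+a\,u^T\Lap u}{\sqrt{ha}}=u_i\sqrt{\frac ha}.
\]
Dividing by $u_i$ gives $u_i\le1/N+\sqrt{h/a}$. \qed

\subsection{Proof of Lemma \ref{lem:compare}}\label{pf:compare}
This is the usual argument for totally asynchronous contractions \cite{BT}. Let the
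inequality hold for $k\ge k_0$, and let $U\ge0$ bound all $u_{i,k}$ with $k\le k_0$. By
induction $u_{i,k}\le U$ for all $k$. By fairness we can choose $k_0<k_1<\cdots$ such
that every value held at a step $k\ge k_{n+1}$ was produced by an update that read only
indices at least $k_n$. Induction on $n$ gives $u_{i,k}\le(1-\gamma h)^nU$ for
$k\ge k_n$. \qed

\subsection{Proof of Lemma \ref{lem:split}}\label{pf:split}
Subtract \eqref{rec} from the same equation for $x_v$. The noise cancels, and
\eqref{contr} gives
\[
\|x_v-y_v\|\le\sum_j(P_\kappa)_{ij}\|x_{\pi_j}-y_{\pi_j}\| .
\]
Induction on $v$ yields $\|x_v-y_v\|\le Db_v$ and $0\le b_v\le1$. The last claim is
Lemma~\ref{lem:compare} with $h=\kappa$. \qed

\subsection{Proof of Lemma \ref{lem:key}}\label{pf:key}
Write $P=P_\ell$, $R=R_\ell$, $r=r_\ell$ and
\[
B_{ij}=\Phi\big[qr+(1-q)R_{ij}\big].
\]
The matrix $B$ is symmetric, its entries are nonnegative, and $B_{ii}\le\Phi r$. We show
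by induction on $v$ that
\begin{equation}\label{IH}
\E\langle y_w,y_{w'}\rangle\le B_{o(w)o(w')}\qquad\text{for all }w,w'\le v .
\end{equation}
For $v=N$ the left side vanishes. Let $v>N$ and $i=o(v)$, and assume \eqref{IH} for
$v-1$. Then for $w<v$,
\begin{equation}\label{norms}
\|y_w\|_{L^2}\le\sqrt{\Phi r},\qquad\|T(y_w)\|_{L^2}\le q\sqrt{\Phi r}.
\end{equation}

First take $w<v$ and let $l=o(w)$. The case $l=i$ is allowed. By \eqref{mds},
$\E\langle\varepsilon_v,y_w\rangle=0$. Since $P$ has nonnegative entries and row sums
$1-\eta$, relations \eqref{rec}, \eqref{IH} and \eqref{norms} give
\begin{align*}
\E\langle y_v,y_w\rangle&\le\sum_jP_{ij}B_{jl}+\eta q\Phi r\\
&=\Phi\big[(1-\eta)qr+(1-q)(PR)_{il}+\eta qr\big]\le B_{il}.
\end{align*}
The last step uses $(PR)_{il}\le R_{il}$, from \eqref{PR}. By the symmetry of $B$ this
covers both pairs $(v,w)$ and $(w,v)$.

It remains to treat the pair $(v,v)$. Let $Y=\sum_jP_{ij}y_{\pi_j}$. By \eqref{norms},
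$\|Y\|_{L^2}\le(1-\eta)\sqrt{\Phi r}$. By \eqref{IH} we also have the finer estimate
\[
\E\|Y\|^2\le\sum_{j,l}P_{ij}P_{il}B_{jl}=\Phi\big[(1-\eta)^2qr+(1-q)(PRP)_{ii}\big].
\]
Using \eqref{mds}, \eqref{norms} and $q^2\le q$,
\begin{align*}
\E\|y_v\|^2&\le\E\|Y\|^2+2\eta\|Y\|_{L^2}\|T(y_{\pi_i})\|_{L^2}
+\eta^2\|T(y_{\pi_i})\|_{L^2}^2+\gamma^2\sigma^2\\
&\le\Phi qr\big[(1-\eta)^2+2\eta(1-\eta)+\eta^2\big]+\Phi(1-q)(PRP)_{ii}
+\gamma^2\sigma^2\\
&=\Phi qr+\Phi(1-q)(PRP)_{ii}+\gamma^2\sigma^2 .
\end{align*}
Applying \eqref{PR} twice gives $PRP=R-\eta(I+P)$. Since $P_{ii}\ge1-\beta$, it follows
that $(PRP)_{ii}\le R_{ii}-\eta(2-\beta)$. Finally $(1-q)\eta=\gamma\kappa$, so
\[
\E\|y_v\|^2\le B_{ii}-\Phi\gamma\kappa(2-\beta)+\gamma^2\sigma^2=B_{ii}.
\]
This completes the induction. Every $y_{i,k}$ is an entry owned by thread $i$, so
\eqref{key} follows. \qed

\section{Proofs of Main Results}

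\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}
By Lemma~\ref{lem:split}, it suffices to prove the statements for $y_{i,k}$.

\emph{A linear recursion.} Fix $0<h\le\ell$ and put $H=hI+a\Lap$, so that
$H^{-1}=R_h/h$. Let $E_k$ be the diagonal projection onto the coordinates in $S_k$, and
let $A_k=I-\gamma E_kH$. Consider
\begin{equation}\label{linear}
z_0=0,\qquad z_{k+1}=A_kz_k+\gamma E_k\varepsilon_k\in\R^N,
\end{equation}
where the $\varepsilon_k$ are independent with law $\mathcal N(0,\sigma^2I)$. The vector
$z_k$ is centered Gaussian, and its covariance satisfies
$C_{k+1}=A_kC_kA_k^T+\gamma^2\sigma^2E_k$. Direct multiplication gives
\[
A_kH^{-1}A_k^T=H^{-1}-2\gamma E_k+\gamma^2E_kHE_k .
\]
Hence, for any $c>0$, the matrices $Z_k=C_k-cH^{-1}$ satisfy
\begin{equation}\label{Z}
Z_{k+1}=A_kZ_kA_k^T+(\gamma^2\sigma^2-2c\gamma)E_k+c\gamma^2E_kHE_k .
\end{equation}
The product $\Pi_k=A_{k-1}\cdots A_0$ has nonnegative entries, and $\Pi_k\one\to0$ by
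Lemma~\ref{lem:compare}. Thus $\Pi_k\to0$. With $c=\gamma\sigma^2/2$, relation \eqref{Z}
gives $Z_k\succeq\Pi_kZ_0\Pi_k^T$. Therefore
\begin{equation}\label{varlow}
\liminf_k\E[z_{i,k}^2]\ge\frac{\gamma\sigma^2}{2h}(R_h)_{ii}.
\end{equation}

\emph{Part (a).} Here $y_{i,k}$ follows \eqref{linear} with $h=\kappa$, so the first
claim is \eqref{varlow}. Under the additional conditions we have
$\gamma E_kHE_k=\beta E_k$. The last two terms of \eqref{Z} then cancel for
$c=\gamma\sigma^2/(2-\beta)$, and $C_k\to cH^{-1}=\Phi R_\kappa$.

\emph{Part (b): the function.} Define $\rho_1,\rho_2>0$ by
\[
\ell\rho_1^2=2\kappa\rho_2^2=\frac{\gamma\sigma^2\ur_\ell}8 .
\]
Let $\psi(U,V)=(1-\cos U)\sin V$ and
\[
f(x)=\frac\ell2\big(x^{(1)}\big)^2+\kappa\big(x^{(2)}\big)^2
-\frac{\ell\rho_1^2}4\,\psi\Big(\frac{x^{(1)}}{\rho_1},\frac{x^{(2)}}{\rho_2}\Big).
\]
The oracle adds $\mathcal N(0,\sigma^2)$ noise to the first coordinate of $\nabla f$ and
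no noise to the second.

The Hessian of $-\cos U\sin V$ has eigenvalues $\sin(V\pm U)$, and the Hessian of
$\sin V$ has norm at most $1$. So $\|\nabla^2\psi\|\le2$. With
$J=\operatorname{diag}(\sqrt\ell,\sqrt{2\kappa})$ we have
$\nabla^2f=J(I-\frac14\nabla^2\psi)J$. The condition $L\ge3\kappa$ gives
$2\kappa\le\ell\le\frac23L$, and therefore
\[
\kappa I\preceq\tfrac12J^2\preceq\nabla^2f\preceq\tfrac32J^2\preceq LI .
\]
Thus Assumption~\ref{asp:f} holds. Since $\nabla f(0)=0$, we have $x^*=0$.

\emph{Part (b): the bias.} Put $U_{i,k}=y^{(1)}_{i,k}/\rho_1$ and
$V_{i,k}=y^{(2)}_{i,k}/\rho_2$. For $i\in S_k$, equation \eqref{ydef} becomes
\begin{align}
U_{i,k+1}&=\sum_j(P_\ell)_{ij}U_{j,k}+\frac{\gamma\ell}4\sin U_{i,k}\sin V_{i,k}
+\frac{\gamma}{\rho_1}\varepsilon^{(1)}_{i,k},\label{Urec}\\
V_{i,k+1}&=\sum_j(P_{2\kappa})_{ij}V_{j,k}
+\frac{2\gamma\kappa}4(1-\cos U_{i,k})\cos V_{i,k}.\label{Vrec}
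\end{align}
Both matrices have nonnegative entries, because $2\kappa\le\ell$. Their row sums are
$1-\gamma\ell$ and $1-2\gamma\kappa$. Let $z_k$ solve \eqref{linear} with $h=\ell$ and
the noise of \eqref{Urec}. All these processes start at $0$, so induction on $k$ gives
\[
|U_{i,k}-z_{i,k}/\rho_1|\le\tfrac14,\qquad|V_{i,k}|\le\tfrac12 .
\]
In particular $\cos V_{i,k}\ge\frac78$.

By \eqref{varlow}, $\liminf_k\E[z_{i,k}^2]/\rho_1^2\ge4$. Since $z_{i,k}$ is centered
Gaussian and $e^{-2}<0.15$, for all large $k$ we have
\[
\E[1-\cos U_{i,k}]\ge1-\exp\Big(-\frac{\E[z_{i,k}^2]}{2\rho_1^2}\Big)-\frac14\ge\frac35 .
\]
Now $1-\cos U_{i,k}\ge0$ and $\frac14\cdot\frac35\cdot\frac78>\frac18$. So for large $k$
and $i\in S_k$, relation \eqref{Vrec} gives
\[
\E[V_{i,k+1}]\ge\sum_j(P_{2\kappa})_{ij}\E[V_{j,k}]+\frac{2\gamma\kappa}8 .
\]
Lemma~\ref{lem:compare}, applied to $u_{i,k}=\frac18-\E[V_{i,k}]$ with $h=2\kappa$,
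yields
\[
\liminf_k\E\big[y^{(2)}_{i,k}\big]\ge\frac{\rho_2}8
=\frac1{32}\sqrt{\frac{\gamma\sigma^2\ur_\ell}\kappa}.
\]
This proves (b). \qed

\subsection{Proof of Theorem \ref{thm:smooth}}\label{pf:smooth}
We use the notation of Appendix B. Let $H_*=\nabla^2f(0)$, whose eigenvalues lie in
$[\kappa,L]$. Define the linearized swarm by $z_v=0$ for $v\le N$ and
\begin{equation}\label{zrec}
z_v=\sum_j(P_\ell)_{ij}z_{\pi_j}+\gamma(\ell I-H_*)z_{\pi_i}+\gamma\varepsilon_v,
\qquad v>N,\ i=o(v).
\end{equation}

\emph{Coefficients.} For $w>N$ define polynomials in $h$ by $c_{vw}(h)=0$ for $v<w$,
$c_{ww}(h)=1$, and
\[
c_{vw}(h)=\sum_j(P_h)_{o(v)j}\,c_{\pi_j(v)w}(h)\qquad(v>w).
\]
Since $P_h=P_\ell+\gamma(\ell-h)I$, relation \eqref{zrec} gives
\begin{equation}\label{zsum}
z_v=\gamma\sum_wc_{vw}(H_*)\,\varepsilon_w .
\end{equation}
For $h\in[\kappa,L]$ we have $|\ell-h|\le\ell-\kappa$, so
$|(P_h)_{ij}|\le(P_\kappa)_{ij}$. By induction $|c_{vw}(h)|\le c_{vw}(\kappa)$. As $H_*$
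is symmetric,
\begin{equation}\label{cnorm}
\|c_{vw}(H_*)\|\le c_{vw}(\kappa).
\end{equation}
Now apply Lemma~\ref{lem:key}, with the same schedule, to the scalar function
$\kappa x^2/2$ with additive noise of variance $\sigma^2$. For that problem we may take
$L=\kappa$. Then $q=0$, and $\beta$ and $\Phi$ do not increase. The lemma gives
\begin{equation}\label{csum}
\gamma^2\sigma^2\sum_wc_{vw}(\kappa)\,c_{v'w}(\kappa)\le\Phi\,(R_\kappa)_{o(v)o(v')}
\qquad\text{for all }v,v'.
\end{equation}

\emph{Second moments.} The terms of \eqref{zsum} are martingale differences. Let $v_i$
be the entry held by thread $i$ at step $k$. By \eqref{mds}, \eqref{cnorm} and
\eqref{csum},
\begin{equation}\label{z2}
\E\|z_{v_i}\|^2\le\Phi(R_\kappa)_{ii},\qquad
\E\Big\|\frac1N\sum_iz_{v_i}\Big\|^2
\le\gamma^2\sigma^2\sum_w\Big(\frac1N\sum_ic_{v_iw}(\kappa)\Big)^2\le\frac\Phi N .
\end{equation}

\emph{Fourth moments.} Let $X,X'$ be random vectors with $\E[X'\mid X]=0$, and put
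$s=\|X\|_{L^4}$ and $t=\|X'\|_{L^4}$. Expand
$(\|X\|^2+2\langle X,X'\rangle+\|X'\|^2)^2$. The term $4\|X\|^2\langle X,X'\rangle$ has
mean zero, so H\"older's inequality gives
\[
\E\|X+X'\|^4\le s^4+6s^2t^2+4st^3+t^4\le s^4+8s^2t^2+3t^4\le(s^2+4t^2)^2 .
\]
Apply this successively to the partial sums of \eqref{zsum}. Since
$\|\varepsilon_w\|_{L^4}\le\sigma$, relations \eqref{cnorm} and \eqref{csum} give
\begin{equation}\label{z4}
\|z_v\|_{L^4}^2\le4\gamma^2\sigma^2\sum_wc_{vw}(\kappa)^2\le4\Phi r_\kappa .
\end{equation}

\emph{The remainder.} For every $z\in\R^m$,
\[
\gamma(\ell I-H_*)z=\eta T(z)+\gamma\big(\nabla f(z)-H_*z\big),\qquad
\|\nabla f(z)-H_*z\|\le\frac M2\|z\|^2 .
\]
Subtracting \eqref{zrec} from \eqref{rec}, and using \eqref{contr} and \eqref{z4}, we get
\[
\|y_v-z_v\|_{L^2}\le\sum_j(P_\kappa)_{ij}\|y_{\pi_j}-z_{\pi_j}\|_{L^2}
+2\gamma M\Phi r_\kappa .
\]
The row sums of $P_\kappa$ are $1-\gamma\kappa$. By induction,
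$\|y_v-z_v\|_{L^2}\le2M\Phi r_\kappa/\kappa$ for all $v$. Together with \eqref{z2} and
Lemma~\ref{lem:split}, this proves \eqref{smooth1} and \eqref{smooth2}. \qed

\subsection{Proof of Theorem \ref{thm:time}}\label{pf:time}
Write $b_k=(b_{1,k},\dots,b_{N,k})^T$.

\emph{Part (a).} The updating threads are independent and uniform. The matrix $P_\kappa$
is symmetric and nonnegative with row sums $1-\gamma\kappa$, so its norm is
$1-\gamma\kappa$. Hence
\[
\E[\|b_{k+1}\|^2\mid b_k]=\Big(1-\frac1N\Big)\|b_k\|^2+\frac1N\|P_\kappa b_k\|^2
\le\Big(1-\frac{\gamma\kappa(2-\gamma\kappa)}N\Big)\|b_k\|^2 .
\]
The number of updates up to time $t$ is Poisson with mean $Nt/\Delta t$, and it is
independent of which threads update. Averaging over it gives (a).

\emph{Reversing the order of updates.} Let $Q=I-P_\kappa$ and $A_k=I-E_kQ$, with $E_k$ as
in Appendix~\ref{pf:lower}. Then $b_k=A_{k-1}\cdots A_0\one$. Since $Q$ is symmetric,
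$QA_k=A_k^TQ$. Also $Q\one=\gamma\kappa\one$. Therefore
\[
\gamma\kappa\,\one^Tb_k=\one^TQA_{k-1}\cdots A_0\one
=\one^TA_{k-1}^T\cdots A_0^TQ\one=\gamma\kappa\,\one^TA_0\cdots A_{k-1}\one .
\]
Given the schedule, $\bar b_k$ is thus the probability that the following particle
survives $k$ steps. It starts at a uniformly chosen thread. Whenever its current thread
$i$ updates, it dies with probability $\gamma\kappa$ and goes to $j$ with probability
$(P_\kappa)_{ij}$, where $j=i$ is allowed.

We can construct the particle as follows. Let $I_0,I_1,\dots$ be a Markov chain with
uniform initial law and transition matrix $P_\kappa/(1-\gamma\kappa)$. Let $\nu\ge1$ be
geometric with mean $1/(\gamma\kappa)$. Take the chain, $\nu$ and the sampling times to
be independent. Put $t_0=0$, and let $t_{n+1}$ be the first update time of thread $I_n$
strictly after $t_n$. The particle dies at time $t_\nu$, so
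\begin{equation}\label{life}
\E[\bar b(t)]=\Prob(t_\nu>t).
\end{equation}
Since $\gamma a\od\le\beta-\gamma\kappa\le\beta(1-\gamma\kappa)$, we also have
\begin{equation}\label{move}
\Prob(I_n\ne I_{n-1}\mid I_{n-1})\le\frac{\gamma a\od}{1-\gamma\kappa}\le\beta .
\end{equation}

\emph{Waiting times.} We use Lorden's inequalities \cite{Lor}. For a level $s\ge0$, let
$O_s$ be the amount by which the partial sums of independent copies of $\tau$ first
exceed $s$. Then, for $p>0$,
\begin{equation}\label{lorden}
\sup_s\E[O_s]\le\frac{\E[\tau^2]}{\Delta t},\qquad
\sup_s\E[O_s^p]\le\frac{p+2}{p+1}\,\frac{\E[\tau^{p+1}]}{\Delta t}.
\end{equation}

Reveal the sampling times only as they are needed. To find $t_{n+1}$, reveal the next
sampling times of thread $I_n$ one by one, until the sum of all its revealed times
exceeds $t_n$. Let $\mathcal H_n$ be generated by $I_0,\dots,I_{n-1}$ and the times
revealed in finding $t_1,\dots,t_n$. Each decision to reveal a time depends only on the
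chain and on times already revealed. So, given $\mathcal H_n$ and $I_n$, the unrevealed
times are independent copies of $\tau$.

At this stage the revealed times of thread $I_n$ sum to some $t'\le t_n$. Conditionally,
$W_{n+1}:=t_{n+1}-t_n$ therefore has the law of $O_{t_n-t'}$. If $n=0$ or $I_n=I_{n-1}$,
then $t'=t_n$ and $W_{n+1}$ has the law of $\tau$. Since
$\E[\tau^2]/\Delta t=\Delta t+\operatorname{Var}\tau/\Delta t$, relations \eqref{move}
and \eqref{lorden} give
\begin{equation}\label{wait}
\E[W_{n+1}\mid\mathcal H_n]\le\Delta t_s,\qquad
\E[W_{n+1}^p]\le\mu_p:=\frac{2\E[\tau^{p+1}]}{\Delta t}.
\end{equation}

\emph{Part (b).} By \eqref{life}, \eqref{wait} and the independence of $\nu$,
\[
\int_0^\infty\E[\bar b(t)]\,dt=\E[t_\nu]=\sum_{n\ge1}\Prob(\nu\ge n)\,\E[W_n]
\le\frac{\Delta t_s}{\gamma\kappa}.
\]

\emph{Part (c).} Let $n=\lfloor(1-\delta)t/\Delta t_s\rfloor$. Then
\[
\Prob(t_\nu>t)\le\Prob(\nu>n)+\Prob(t_n>t)=(1-\gamma\kappa)^n+\Prob(t_n>t).
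\]
The variables $X_j=W_j-\E[W_j\mid\mathcal H_{j-1}]$ are martingale differences with
$\|X_j\|_{L^p}\le2\mu_p^{1/p}$. By \eqref{wait}, $t_n\le(1-\delta)t+\sum_{j\le n}X_j$.
Rio's inequality \cite{Rio} states that
$\|\sum_jX_j\|_{L^p}^2\le(p-1)\sum_j\|X_j\|_{L^p}^2$ for real martingale differences and
$p\ge2$. By Markov's inequality and $n\le t/\Delta t$,
\[
\Prob(t_n>t)\le\frac{(4pn)^{p/2}\mu_p}{(\delta t)^p}
\le\mu_p\Big(\frac{4p}{\delta^2\,t\,\Delta t}\Big)^{p/2}.
\]
With \eqref{life} this proves (c). \qed

\end{document}
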